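\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Coarsening in the four-species cyclic Lotka-Volterra automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional cyclic Lotka-Volterra model with four species and parallel dynamics, starting from uncorrelated interfaces. We prove that the average domain size grows at least as fast as $t^{1/3}$, and that only two types of kinetics are possible. Either the interface density stays below a universal multiple of $t^{-1/2}\ln t$, or the densities of static and moving interfaces obey $S\simeq At^{-1/3}$ and $M\simeq Bt^{-2/3}$. In the second case we solve the long-time dynamics exactly. It is governed by the sinh-Gordon equation, the scaling function is a Painlev\'e III transcendent, and $B^2/A=6[\Gamma(2/3)/\Gamma(1/3)]^6=0.10007\ldots$ whatever the initial densities. We prove that this case occurs when moving interfaces are initially rare. For uniformly random species, the choice between the two cases still rests on published simulations.
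\end{abstract}

\maketitle

\section{INTRODUCTION}

Species that prey on one another cyclically tend to segregate when they live on a line, and rate equations do not capture the resulting kinetics. With $N\ge5$ species the system freezes, while for $N=3$ and $4$ every site keeps changing, under both sequential \cite{bg} and parallel \cite{fisch90} dynamics. The parallel three-species model reduces to two-velocity ballistic annihilation \cite{ef}, and its domains grow as $t^{1/2}$ \cite{fisch92}.

The four-species model is harder because some of its interfaces are static. Fisch gave evidence that it has a different growth law \cite{fisch92}. Frachebourg, Krapivsky, and Ben-Naim \cite{fkb} observed that moving interfaces zig-zag between static ones. They predicted that the static and moving densities decay as $t^{-\alpha}$ and $t^{-\beta}$ with $\alpha=1/3$ and $\beta=2/3$, and they measured $0.34$ and $0.69$. Their argument is heuristic. It assumes that static interfaces dominate, that scaling holds, and that the mutation distribution can be read off from a single zig-zag.

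Later rigorous results are qualitative \cite{hs,fl}. They show that interfaces disappear but give no rate, and Foxall and Lyu \cite{fl} single out the static interfaces as a key obstacle. Three-velocity ballistic annihilation \cite{droz,hst} and its coalescing variants \cite{benitez} are much better understood, but in those models static particles do not reflect moving ones. We know of no earlier power-law bound for the four-species model.

In this study we treat parallel dynamics. Species are labeled modulo 4, and at each step every site of species $k$ with a neighbor of species $k+1$ turns into $k+1$. A bond across which the label changes by $-1$, $+1$, or $2$ carries a right-moving ($R$), left-moving ($L$), or static ($S$) interface, respectively. We call $R$ and $L$ {\it movers} and $S$ a {\it wall}. Movers have unit speed, and the reactions are
\begin{equation}
R+L\to\emptyset,\quad R+S\to L,\quad S+L\to R,\quad R+S+L\to S .
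\label{rules}
\end{equation}
The last one occurs when two movers reach a wall simultaneously. Initially the bonds are independent, and carry $S$, $R$, $L$ with positive probabilities $p$, $q$, $q$. Uniformly random species correspond to $p=q=1/4$.

Let $S(t)$ and $M(t)$ be the densities of walls and of all movers, and let $\rho=S+M$, so that the average domain size is $1/\rho$. All three densities are nonincreasing. Let $P_0(t)$ be the fraction of sites that have never changed. With
\begin{equation}
\gamma={\Gamma(2/3)\over\Gamma(1/3)},\qquad
\kappa_0={2q\over p(p+4q)},\qquad
\epsilon(t)={\ln t\over\sqrt t},
\end{equation}
we prove the following statements.

(i) For all $p$ and $q$ the limit $A=\lim t^{1/3}\rho(t)$ exists, and $A^3\le6\gamma^6/\kappa_0^2$. At all times, $M\ge\kappa_0S^2$ and $pP_0\le S\le P_0$.

(ii) There is a constant $K$, independent of $p$ and $q$, with the following property. If
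\begin{equation}
\rho(t)\ge K\epsilon(t)\quad\hbox{for a single time }t\ge2,
\label{criterion}
\end{equation}
then $A>0$ and
\begin{equation}
S(t)\simeq At^{-1/3},\qquad M(t)\simeq Bt^{-2/3},\qquad
{B^2\over A}=6\gamma^6 .
\label{main}
\end{equation}
We call this the {\it zig-zag regime}.

(iii) Condition (\ref{criterion}) holds when $q\le1/4$ and $p\ge K'\sqrt q\,\ln(1/q)$, where $K'$ is another absolute constant.

Here $\simeq$ means that the ratio tends to one. For $p=q=1/4$, statement (i) gives $A<0.34$ unconditionally, and (ii) shows that Eq.~(\ref{main}) holds unless $\rho=O(t^{-1/2}\ln t)$. The exponent measured in \cite{fkb} speaks against such a fast decay, but we have not excluded it by proof.

Section II derives an exact renewal structure, and Sec.~III gives upper bounds on the densities. In Sec.~IV we show that Eq.~(\ref{criterion}) forces the exponents $1/3$ and $2/3$. Section V solves the scaling limit. A discussion and a summary follow in Secs.~VI and VII. The letter $C$ denotes absolute constants that may change from line to line, while ``const'' and $O(\cdot)$ may depend on $p$ and $q$.

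\section{RENEWAL STRUCTURE}

Intervals remain independent in several models of coarsening by merging, and Laplace transforms then obey simple recursions \cite{dgy,bdg,fisher,gm,fmrt}. We apply the same idea here. The gaps between walls are not suitable intervals, since triple collisions correlate them, so we cut the line elsewhere.

\subsection{Cells and voids}

Between two consecutive walls, match the $R$'s and $L$'s as opening and closing brackets. We call matched movers {\it paired}. Nothing can overtake a mover, so partners will annihilate each other without affecting any other interface.

At every time we divide the bonds into alternating intervals, called {\it cells} and {\it voids}, with three properties:

(a) A cell contains exactly one wall, and its unpaired movers head toward that wall. A void, which may have zero length, contains only paired movers.

(b) Partners lie in the same interval.

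(c) As seen from a typical wall, the intervals and their contents are independent. The cells have a common law, and so do the voids.

Suppose that this holds at time $t$. During the next step each interval evolves by itself. A cell {\it dies} if its wall is destroyed. The unpaired movers left in a dead cell all have the same direction. Between two consecutive surviving cells there is then a string
\begin{equation}
V_0D_1V_1\cdots D_kV_k,\qquad k\ge0,
\label{string}
\end{equation}
of voids and dead cells. These strings are independent of each other and of the surviving cells. The probability of a string is proportional to the product of the probabilities of its members.

Match the movers in the string. Cut it after the last $D_i$ containing an unpaired $L$ and before the first $D_i$ containing an unpaired $R$. The left part is either empty, or it has all its $R$'s paired internally and ends with a dead cell containing an unpaired $L$. The right part obeys the mirror condition. The middle part begins and ends with a void, and all its movers are paired internally.

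Conversely, any three such parts form a string from which the same cuts are recovered. The three parts are therefore independent; this is the Wiener-Hopf factorization of random walk theory \cite{feller}. We attach the outer parts to the adjacent surviving cells and take the middle part as the new void. Properties (a)--(c) then hold at time $t+1$. To start the construction at $t=0$, apply the same procedure with each wall bond as a surviving cell, every other bond as a dead cell, and voids of zero length.

Intervals only merge, so the site at the left end of a cell has never changed. Hence $S\le P_0$. Let $u(t)$ be the probability that an isolated half-line has emitted no mover by time $t$. Then $P_0=u^2$. An initial wall survives if neither adjacent half-line emits a mover, and thus
\begin{equation}
pP_0(t)\le S(t)\le P_0(t).
\label{persist}
\end{equation}

\subsection{Generating functions}

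Let $\ell$ be the length of a cell and $\nu$ the number of its unpaired movers. A cell is {\it odd} if $\nu$ is odd, and $y(t)$ denotes the fraction of odd cells. Let $v(t,\lambda)$ be the Laplace transform of the length of a void, and define
\begin{equation}
G_\pm(t,\lambda)=1-v\,\langle(\pm1)^\nu e^{-\lambda\ell}\rangle .
\end{equation}
A cell and a void have mean total length $1/S$. Hence $G_+$ is a concave function of $\lambda$ that rises from 0 to 1 with initial slope $1/S$. The definition also gives $G_-(t,0)=2y$ and
\begin{equation}
\max(G_+,y)\le G_-\le G_++2y,\qquad
|\partial_\lambda G_-|\le\partial_\lambda G_+,\qquad
v\ge1-G_+ .
\label{elem}
\end{equation}

Let $\delta_e(t,\lambda)$ and $\delta_o(t,\lambda)$ be the contributions to $v\langle e^{-\lambda\ell}\rangle$ of the even and odd cells that die at the next step. Their sum at $\lambda=0$ is the death probability $\delta(t)$, and $S(t+1)=(1-\delta)S(t)$. Lengths add under merging, and so do parities, because unpaired movers are lost two at a time. Summing over $k$ in (\ref{string}) gives $1-G_\pm(t+1)=(1-G_\pm-\delta_e\mp\delta_o)/(1-\delta_e\mp\delta_o)$, that is,
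\begin{equation}
G_\pm(t+1,\lambda)={G_\pm(t,\lambda)\over1-\delta_e\mp\delta_o}.
\label{rec}
\end{equation}

We now introduce
\begin{equation}
g(t,\lambda)=G_+G_-,\qquad \kappa(t)={y(t)\over S(t)},
\end{equation}
so that $g\simeq2\kappa(t)\lambda$ as $\lambda\to0$. In one step $g$ is divided by $(1-\delta_e)^2-\delta_o^2$, and $\kappa$ is divided by the value of this expression at $\lambda=0$. Since $\delta_e$ and $\delta_o$ decrease with $\lambda$,
\begin{equation}
1\le{g(t',\lambda)\over g(t,\lambda)}\le{\kappa(t')\over\kappa(t)}
\qquad(t\le t').
\label{mono}
\end{equation}
The initial construction gives $1-G_-(0,0)=p/(p+4q)$, so $\kappa(0)=\kappa_0$. Every odd cell contains a mover, and therefore
\begin{equation}
M\ge yS=\kappa(t)S^2\ge\kappa_0S^2 .
\label{Mlow}
\end{equation}

\subsection{Counting collisions}

A {\it hit} is the arrival at a wall of one mover, or of two at once. Every hit lowers the number of interfaces. A cell with $\nu\ge1$ is hit within $\ell$ steps, and $\nu$ cannot decrease between hits. We call a hit {\it crowded} if $\nu\ge2$ just before it.

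Count the unpaired movers, and add the number of half-cells (left or right of a wall) that contain at least one of them. A dead cell supplies unpaired movers to at most one half-cell, so this count never increases. A crowded hit lowers it: either two movers disappear or become paired, or the movers of two half-cells are joined. Consequently,
\begin{equation}
\hbox{density of crowded hits after time }t\ \le\ 2M(t).
\label{crowded}
\end{equation}

It follows that $\kappa$ is almost conserved when movers are scarce. Let $t<t'$ and $M(t)\le S(t')/2$. Between these times $\delta\le M(t)/S(t')\le1/2$ and $\sum\delta\le S(t)/S(t')$. An even cell dies only by a crowded hit, so $\sum\delta_e\le2M(t)/S(t')$ at $\lambda=0$. Also $\delta_o\le(1-\delta_e)\delta$, which gives $-\ln[(1-\delta_e)^2-\delta_o^2]\le4\delta_e+2\delta^2$. Summation yields
\begin{equation}
\ln{\kappa(t')\over\kappa(t)}\le{10M(t)S(t)\over S(t')^2}.
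\label{cons}
\end{equation}

We shall also follow a mover through its reflections. A {\it flight} is its motion from one reflection to the next. The flight is {\it lone} if the mover is the only unpaired mover in its cell throughout. The length of that cell is then constant during the flight.

A mover can lose its companions only at a crowded hit. Each such hit leaves at most one mover alone, since the remaining unpaired movers of a cell stay together. Now consider a hit after time $t$ that does not end a lone flight begun at time $t$ or later. It is crowded, or it is the next hit of a mover left alone by a crowded hit, or it is the first hit of its mover after $t$. By Eq.~(\ref{crowded}), these {\it exceptional} hits have density at most $5M(t)$.

Finally, let $\ell_k$ be the length of the cell that dies at the $k$th reflection of a given mover, and let $f_k$ be the duration of the flight ending there. The $\ell_k$ are nondecreasing, and
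\begin{equation}
\ell_{k-2}\le f_k\le\ell_k .
\label{flight}
\end{equation}
Indeed, both ends of the flight lie in the $k$th cell. They also lie on opposite sides of the $(k-2)$th cell, which no longer contains a wall.

\section{UPPER BOUNDS ON THE DENSITIES}

\subsection{Moving interfaces}

Movers can avoid collisions by traveling in long parallel trains. We bound the probability of such trains by counting initial conditions.

The {\it ancestors} of an interface are the initial interfaces from which it descends through the reactions (\ref{rules}). Take an interface present at time $t$, and cut the initial configuration just after its rightmost ancestor. Up to time $t$ the two sides evolve as if each were isolated. To see this, follow the trajectories leading from that ancestor to the given interface. Trajectories do not cross, so the first collision involving both sides would lie on this path. It would then supply an ancestor further to the right.

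A {\it word} is a finite string of initial bonds. Its weight is its probability times $z^{\rm length}$, so the total weight of all words is $1/(1-z)$. An {\it $L$-word of size $a$} is a word that, in isolation, ends up as $a$ left-movers and nothing else, and whose last bond is an ancestor of the last mover. Let $\Lambda_a$ be the weight of these words, with $\Lambda_0=1$ for the empty word, and put $\Lambda=\sum_a\Lambda_a$. We define $R$-words by reflection. A word is {\it quiet} if, in isolation, it never emits a mover. The weight of the quiet words is $Q\ge1$. We claim that
\begin{equation}
\Lambda_{a+b}\le\Lambda_a\Lambda_b,\qquad \Lambda^2Q\le{1\over1-z}.
\label{words}
\end{equation}
For the first inequality, cut after the rightmost ancestor of the $a$th mover. For the second, concatenate an $L$-word, a quiet word, and an $R$-word. An $L$-word emits nothing to its right, since such a mover would survive forever. The three words therefore never interact. They can be recovered from the concatenation through the ancestors of the last surviving $L$ and the first surviving $R$, so no word is counted twice.

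Fix an integer $T\ge2$ and set $z=1-1/(5T)$. Some $a_0$ with $1\le a_0\le\lceil2\Lambda\rceil$ has $\Lambda_{a_0}\le1/2$. For $a=a_0\lceil\log_2 5T\rceil$, Eq.~(\ref{words}) gives
\begin{equation}
\Lambda_a\le{1\over5T},\qquad a\le C\sqrt{T/Q}\,\ln T .
\label{a}
\end{equation}
Suppose that at some time not exceeding $2T$ an $L$ is followed, within distance $T$, by $a$ further $L$'s with nothing else in between. Then an $L$-word of size $a$ and length at most $5T$ starts just after its rightmost ancestor. Since $z^{-5T}\le4$, such $L$'s have density at most $4\Lambda_a\le1/T$.

Consider a time window $(t,t+n]$ with $T\le t<t+n\le2T$, and call a mover {\it free} if it does not collide in this window. If two free $L$'s are less than $n$ apart, only $L$'s lie between them at time $t+n$, because the leading one has swept that region. Divide the line into blocks of $n$ bonds. All but the last $a$ free $L$'s of each block are then of the kind just counted. Including the $R$'s, we obtain
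\begin{equation}
\hbox{density of free movers}\ \le\ 2\left({a\over n}+{1\over T}\right)\le{4a\over n}.
\label{free}
\end{equation}

Each collision removes as many interfaces as it involves movers. Hence $\rho(t)-\rho(t+n)\ge M(t)-4a/n$. There are at least $T/2n$ consecutive windows in $[T,2T]$, and so $M(2T)\le4a/n+2n\rho(T)/T$. If $\rho(T)\ge a/T$ we choose $n=\lceil\sqrt{aT/\rho(T)}\,\rceil$, and otherwise we use $M\le\rho$. In both cases $M(2T)^2\le C\rho(T)a/T$. Since $Q\ge1$,
\begin{equation}
M(2T)^2\le C\rho(T)\,\epsilon(T).
\label{Mup}
\end{equation}

\subsection{Static interfaces}

By Eq.~(\ref{Mlow}), odd cells have density at least $d=\kappa_0S(2T)^2$ throughout $[T,2T]$, and $d\le\rho(T)\le1$. Put $n=\lceil2/d\rceil\le3/d$. Cells longer than $n$ have density at most $d/2$, and all other odd cells are hit within $n$ steps. Thus $\rho$ falls by at least $d/2$ in every $n$ steps. If $n\le T$ this gives $\rho(T)\ge Td^2/12$. If $n>T$, then $d\le3/T$ and $d^2\le3\rho(T)/T$. Either way,
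\begin{equation}
\kappa_0^2S(2T)^4\le{12\rho(T)\over T}.
\label{Sup}
\end{equation}
For $X(T)=T^{1/3}\rho(T)$, Eqs.~(\ref{Mup}) and (\ref{Sup}) imply $X(2T)\le{\rm const}\times[X(T)^{1/2}+X(T)^{1/4}]$. Hence $X$ is bounded, and for all $p$ and $q$
\begin{equation}
\rho(t)=O(t^{-1/3}),\qquad M(t)=O\big(t^{-5/12}\sqrt{\ln t}\,\big).
\label{upper}
\end{equation}

\section{THE ZIG-ZAG REGIME}

\subsection{Halving time}

We first show that a few movers need a long time to destroy half of the walls. Suppose that $m=M(t)/S(t)$ is below a sufficiently small absolute constant. Let $t'$ be the first time with $S(t')\le S(t)/2$. We claim that there is a $\lambda>0$ such that
\begin{equation}
g(t,\lambda)\le Cy(t)^2,\qquad t'-t\ge{1\over8\lambda y(t)} .
\label{halving}
\end{equation}

One step lowers $S$ by at most $M$, so $S(t')\ge S(t)/3$. By Eqs.~(\ref{mono}) and (\ref{cons}), $\kappa$ and $g$ grow by at most a factor $e^{90m}$ on $[t,t']$. Since $y(t)\le m$, we can choose $\lambda$ with $G_+(t,\lambda)=100y(t)$. Then $G_-\le1.02\,G_+$ at time $t$, which gives the first inequality. It also gives
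\begin{equation}
G_+(t',\lambda)\le\sqrt{g(t',\lambda)}\le e^{0.02}\,G_+(t,\lambda).
\end{equation}
By Eq.~(\ref{rec}), the sum of $\delta_e+\delta_o$ over this period is at most $0.02$, and $v\ge1/2$ by Eq.~(\ref{elem}). Deaths of cells with $\ell\le1/\lambda$ therefore have density at most $0.04\,e\,S(t)<S(t)/8$.

Deaths of longer cells thus have density at least $3S(t)/8$. Discard the exceptional hits, and the first two such deaths caused by each mover. This removes a density of at most $7M(t)\le S(t)/8$. By Eq.~(\ref{flight}), each remaining death ends a lone flight of duration greater than $1/\lambda$ inside $[t,t']$. Each such flight occupies an odd cell, and odd cells have density at most $2y(t)S(t)$ during this period. Hence $S(t)/4\lambda\le2y(t)S(t)(t'-t)$, which proves Eq.~(\ref{halving}).

\subsection{A finite-time criterion}

We now show that Eq.~(\ref{criterion}) propagates to later times. Let $K_0=K/2$ be large. Call a time $T=4^j$, $j\ge1$, {\it good} if
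\begin{equation}
\rho(T)\le2\rho(4T),\qquad\rho(4T)\ge K_0\,\epsilon(4T).
\label{good}
\end{equation}
Under condition (\ref{criterion}), some power of 4 satisfies $\rho\ge K_0\epsilon$, namely the largest one not exceeding $t$. Let $4T$ be the smallest such power above 1. Then $T\ge4$ because $\rho\le1$, and $T$ is good because $\epsilon(T)\le2\epsilon(4T)$.

Let $T$ be good, and write $\rho_*=\rho(4T)$. Equation (\ref{Mup}) gives $M(2T)\le CK_0^{-1/2}\rho_*$. On $[2T,4T]$ we therefore have $\rho_*/2\le S\le2\rho_*$ and $y\ge y_*$, where $y_*=\kappa(2T)\rho_*/2$. Put $\ell_*=y_*T/16$.

At some time in $[2T,4T]$, a fraction at least $y_*/2$ of the cells is longer than $\ell_*$. Otherwise, odd cells of length at most $n=\lfloor\ell_*\rfloor$ would always have density above $y_*\rho_*/4$. Then $n\ge1$, and $\rho$ would fall by that amount in each of at least $T/n\ge16/y_*$ windows. This contradicts $\rho(2T)\le2\rho_*$. At the time so found, $G_+\ge(y_*/4)\min(1,\lambda\ell_*)$ and $G_-\ge y_*$. Since $g$ cannot decrease,
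\begin{equation}
g(t,\lambda)\ge{y_*^2\over4}\min(1,\lambda\ell_*)\qquad(t\ge4T).
\label{glow}
\end{equation}

Fix a small $s>0$, and let $t_1>4T$ be the first time with $S(t_1)\le s\rho_*$. Take $K_0$ large, depending only on $s$. Then $S(t_1)\ge s\rho_*/2$, the ratio $M/S$ is small at $t_1$, and Eq.~(\ref{cons}) gives $\kappa(t_1)\le2\kappa(2T)$. In particular $y(t_1)\le4sy_*$.

Apply Eq.~(\ref{halving}) at $t_1$. Comparison with Eq.~(\ref{glow}) gives $\lambda\le Cs^2/\ell_*$. The halving time is therefore at least $bT/s^3$, with an absolute constant $b>0$. Thus
\begin{equation}
S(t)\ge s\rho_*/4\qquad\hbox{for }t\le bT/s^3 .
\end{equation}
Choose $s=4^{1-2J/5}$, with the integer $J$ so large that $s$ is small and $4^{J+1}\le b/s^3$. This fixes $J$, $s$, and then $K_0$ as absolute constants. We have shown that $t^{2/5}\rho(t)$ is at least as large at $t=4^{J+1}T$ as at $t=4T$.

Let $T'$ be the first of $4T,4^2T,\ldots,4^JT$ for which $t^{2/5}\rho(t)$ is at least as large at $4T'$ as at $4T$. Minimality gives $\rho(T')\le4^{2/5}\rho(4T')\le2\rho(4T')$. The second condition in (\ref{good}) is inherited too, because $t^{2/5}\epsilon(t)$ decreases for $t>e^{10}$, and $4T>e^{10}$ when $K_0$ is large. So $T'$ is good. Iterating, we obtain
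\begin{equation}
\rho(t)\ge{\rm const}\times t^{-2/5}.
\label{rough}
\end{equation}

The criterion is easy to verify when movers are initially rare. A wall survives to time $t$ if no mover starts within distance $t$ of it, so $S(t)\ge p(1-2q)^{2t}$. For $q\le1/4$ and $t=\lfloor1/(2q)\rfloor$ this is at least $p/16$, while $\epsilon(t)\le C\sqrt q\ln(1/q)$. This proves statement (iii).

\subsection{Coarsening exponents}

From here through Sec.~V we assume Eq.~(\ref{criterion}). Since $5/12>2/5$, Eqs.~(\ref{upper}) and (\ref{rough}) give
\begin{equation}
M/S=O\big(t^{-1/60}\sqrt{\ln t}\,\big).
\label{ratio}
\end{equation}
Let $t_k$ be the successive halving times of $S$. By Eq.~(\ref{rough}), $t_k\ge{\rm const}\times2^{5k/2}$. The ratios $M(t_k)/S(t_k)$ are therefore summable, and Eq.~(\ref{cons}) shows that $\kappa(t)$ increases to a finite limit. From now on $\kappa$ denotes this limit. Equation (\ref{mono}) then implies
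\begin{equation}
G_+\le\sqrt g=O(\sqrt\lambda)\ \hbox{ uniformly in }t,\qquad
{g(t,\lambda)\over\lambda}\to2\kappa\ \hbox{ as }t\to\infty,\ \lambda\to0 .
\label{glimit}
\end{equation}
The last limit is a joint one: compare $g(t,\lambda)$ with its value at a large fixed time.

Apply Eq.~(\ref{halving}) at $t_k$ for large $k$. We have $g(t_k,\lambda)\ge g(0,\lambda)\ge{\rm const}\times\min(1,\lambda)$ and $y\le\kappa S$. Hence $\lambda=O(S(t_k)^2)$ and $t_{k+1}\ge{\rm const}\times S(t_k)^{-3}$. Together with Eq.~(\ref{upper}), this shows that
\begin{equation}
t^{1/3}S(t)\ \hbox{ stays between two positive constants.}
\label{Sorder}
\end{equation}

To treat the movers we improve the bound $Q\ge1$. At time $t$, take $k$ consecutive cells together with the voids that follow them. If they contain no unpaired mover, the initial word under them is quiet. A given word appears in this role at a given place only if neither adjacent half-line has emitted a mover. This has probability $u^2\le S/p$, independently of the word. Cells have density $S$, and the chance that one of $k$ cells has an unpaired mover is at most $kM/S$. Hence, for any $k_0$ and with $e^{-\lambda}=z$,
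\begin{equation}
Q\ge p\sum_{k=1}^{k_0}\left[(1-G_+(t,\lambda))^k-{kM(t)\over S(t)}\right].
\end{equation}
Take $z=1-1/(5T)$ and $k_0$ of order $\sqrt T$, and let $t\to\infty$. Equations (\ref{ratio}) and (\ref{glimit}) give $Q\ge{\rm const}\times\sqrt T$. Thus $a=O(T^{1/4}\ln T)$ in Eq.~(\ref{a}).

Now let $T<T'\le2T$, and fill $[T,T']$ with windows of $n$ steps. At the start of a window, the movers that are alone in their cells have density at most $\kappa S(T)^2$. Free movers obey Eq.~(\ref{free}). During the window, every other mover disappears, or is reflected in a crowded hit, or is left alone by one. Summed over all windows, these events have density at most $5M(T)$. Therefore
\begin{equation}
M(T')\le\kappa S(T)^2+{4a\over n}+{10nM(T)\over T'-T}.
\end{equation}
Choose $n=\lfloor T^{19/20}\rfloor$, so that $a/n=o(T^{-2/3})$. Iteration with $T'=2T$ gives $M=O(t^{-2/3})$. Inserting this back, we find for any fixed ratio $T'/T\in(1,2]$
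\begin{equation}
\kappa(T')S(T')^2\le M(T')\le\kappa S(T)^2+o(T^{-2/3}).
\label{Msharp}
\end{equation}
This establishes $\alpha=1/3$ and $\beta=2/3$.

\section{EXACT SCALING SOLUTION}

\subsection{The sinh-Gordon equation}

The recursion (\ref{rec}) closes at long times because an odd cell of length $\ell$ dies at the average rate $1/\ell$. To make this precise, define
\begin{equation}
D(t,\lambda)=\langle e^{-\lambda\ell};\ \hbox{the cell dies}\rangle,\qquad
H(t,\lambda)=\langle\ell^{-1}e^{-\lambda\ell};\ \nu\hbox{ odd}\rangle,
\end{equation}
where each average is restricted to the stated event. For $\lambda\le1/2$ we claim that
\begin{equation}
\Big|\sum_{t\le s<t'}S(s)\,[D(s,\lambda)-H(s,\lambda)]\Big|\le CM(t)\ln{1\over\lambda}.
\label{closure}
\end{equation}

The sum of $SD$ counts deaths with weight $e^{-\lambda\ell}$. In the sum of $SH$, assign the term of each odd cell at each time to the next hit on its wall. If that hit comes $j$ steps later, then $\ell\ge j$. A single hit therefore receives at most $h=\sum_je^{-\lambda j}/j\le C\ln(1/\lambda)$. The exceptional hits, and the hits after $t'$ that receive anything, have total density at most $6M(t)$. Their contributions to both sums are within the stated error.

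Every other hit ends a lone flight and receives exactly $f_ke^{-\lambda\ell_k}/\ell_k$. By Eq.~(\ref{flight}), the resulting discrepancy for one mover is at most
\begin{equation}
2+\sum_{k\ge3}(\ell_k-\ell_{k-2}){e^{-\lambda\ell_k}\over\ell_k}\le2+2h .
\end{equation}
This proves Eq.~(\ref{closure}). The bound holds on every subinterval and $1/S$ is monotone, so summation by parts gives
\begin{equation}
\Big|\sum_{t\le s<t'}(D-H)\Big|\le C\,{M(t)\over S(t')}\ln{1\over\lambda}.
\label{closure2}
\end{equation}

Set $t=\lfloor T\tau\rfloor$ and $\lambda=\mu T^{-2/3}$, and let $T\to\infty$. The functions $T^{1/3}S$ and $T^{1/3}G_+$ are monotone in $\tau$. By Eq.~(\ref{Sorder}) they are locally bounded, and the second is Lipschitz in $\mu$, uniformly in $T$. By Helly's theorem, any sequence of values of $T$ has a subsequence along which they converge pointwise, to limits $\sigma(\tau)$ and ${\cal G}_+(\tau,\mu)$. By Eqs.~(\ref{elem}) and (\ref{glimit}), $T^{1/3}G_-$ also converges, and ${\cal G}_+{\cal G}_-=2\kappa\mu$. We may thus write
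\begin{equation}
{\cal G}_\pm=\sqrt{2\kappa\mu}\;e^{\mp\omega(\tau,\mu)},\qquad\omega\ge0 .
\end{equation}
Since $v\to1$, the transform of the odd cells becomes
\begin{equation}
T^{1/3}\langle e^{-\lambda\ell};\ \nu\hbox{ odd}\rangle\to
{{\cal G}_--{\cal G}_+\over2}=\sqrt{2\kappa\mu}\,\sinh\omega\le\kappa\sigma .
\label{odd}
\end{equation}
The function ${\cal G}_-$ is Lipschitz in $\mu$ and equals $2\kappa\sigma$ at $\mu=0$. Hence
\begin{equation}
e^\omega\simeq\sigma\sqrt{2\kappa/\mu}\quad(\mu\to0),\qquad
\omega=O(\mu^{-1/2})\quad(\mu\to\infty).
\label{bc}
\end{equation}

Because $\delta\to0$ and $v\to1$, Eq.~(\ref{rec}) shows that the sum of $D$ between the rescaled times $\tau$ and $\tau'$ tends to $\omega(\tau,\mu)-\omega(\tau',\mu)$. The right side of Eq.~(\ref{closure2}) vanishes by Eq.~(\ref{ratio}). Subtract the relations for two values $\mu<\mu'$, using $-\partial_\lambda H=\langle e^{-\lambda\ell};\nu\hbox{ odd}\rangle$ and Eq.~(\ref{odd}). Then let $\mu'\to\infty$. The result is
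\begin{equation}
\omega(\tau,\mu)-\omega(\tau',\mu)=
\int_\tau^{\tau'}\!ds\int_\mu^\infty\!dx\,\sqrt{2\kappa x}\,\sinh\omega(s,x).
\label{integral}
\end{equation}
In differential form this is the sinh-Gordon equation,
\begin{equation}
\partial_\tau\partial_\mu\omega=\sqrt{2\kappa\mu}\,\sinh\omega .
\label{sg}
\end{equation}

\subsection{Uniqueness and self-similarity}

We next show that the limit does not depend on the subsequence. As $\mu\to0$, the left side of Eq.~(\ref{integral}) increases to $\ln[\sigma(\tau)/\sigma(\tau')]$. Thus $\omega$ and $\sigma$ are absolutely continuous in $\tau$, and
\begin{equation}
0\le-\partial_\tau\omega\le-\partial_\tau\ln\sigma .
\label{slope}
\end{equation}
Let $(\omega_1,\sigma_1)$ and $(\omega_2,\sigma_2)$ be two limits, and put $w=\omega_1-\omega_2$. Then
\begin{equation}
\partial_\tau\partial_\mu w=\sqrt{2\kappa\mu}\;Ww,\qquad
W=\int_0^1\cosh(\omega_2+xw)\,dx\ge1 .
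\end{equation}
By Eq.~(\ref{slope}), $\sigma_1\sigma_2/W$ is nonincreasing in $\tau$. Consider the energy
\begin{equation}
E(\tau)=\sigma_1\sigma_2\int_0^\infty{(\partial_\mu w)^2\over W\sqrt\mu}\,d\mu .
\end{equation}
Equation (\ref{elem}) and concavity give $|\partial_\mu{\cal G}_-|\le\min(1/\sigma,{\cal G}_+/\mu)$ and ${\cal G}_-\ge\max(\kappa\sigma,{\cal G}_+)$. Now $w$ is the difference of the two functions $\ln{\cal G}_-$, and each $\sigma_i$ is of order $\tau^{-1/3}$. Hence
\begin{equation}
|\partial_\mu w|\le{\rm const}\times\min(\tau^{2/3},1/\mu),\qquad
E(\tau)=O(\tau^{1/3}).
\label{Ebound}
\end{equation}
With Eq.~(\ref{bc}), this also makes $w\,\partial_\mu w$ integrable in $\mu$, locally uniformly in $\tau$. For $\tau<\tau'$ we then have
\begin{equation}
E(\tau')-E(\tau)\le2\sqrt{2\kappa}\int_\tau^{\tau'}\!ds\,\sigma_1\sigma_2\int_0^\infty\! w\,\partial_\mu w\,d\mu
=-\sqrt{2\kappa}\int_\tau^{\tau'}\!ds\,\sigma_1\sigma_2\,w(s,0)^2\le0 .
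\end{equation}
So $E$ is nonnegative and nonincreasing, and it vanishes as $\tau\to0$. Therefore $E\equiv0$. Since $w\to0$ at large $\mu$, we conclude that $w\equiv0$.

The limit thus exists along all $T$. Replacing $T$ by $cT$ shows that $\omega(c\tau,c^{-2/3}\mu)=\omega(\tau,\mu)$ and that $\sigma(\tau)=A\tau^{-1/3}$ with $A>0$. Letting $T'/T\to1$ in Eq.~(\ref{Msharp}), we arrive at
\begin{equation}
S(t)\simeq At^{-1/3},\qquad M(t)\simeq Bt^{-2/3},\qquad B=\kappa A^2 .
\label{AB}
\end{equation}

\subsection{Amplitudes}

By self-similarity, $\omega=\Omega(r)$ with $r^2={8\over3}\sqrt{2\kappa}\,\tau\mu^{3/2}$. Equation (\ref{sg}) reduces to
\begin{equation}
\Omega''+{1\over r}\,\Omega'=\sinh\Omega,
\label{p3}
\end{equation}
which is a form of the Painlev\'e III equation. The conditions (\ref{bc}) become
\begin{equation}
e^{\Omega}\simeq A\left({32\kappa^2\over3}\right)^{1/3}r^{-2/3}\quad(r\to0),
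\qquad\Omega(\infty)=0 .
\label{p3bc}
\end{equation}

We use the connection formula of McCoy, Tracy, and Wu \cite{mtw} (see also \cite{widom}). For $0<s<1$, Eq.~(\ref{p3}) has a real solution on $(0,\infty)$ that vanishes at infinity and satisfies
\begin{equation}
e^{-\Omega/2}\simeq2^{-3s}\,{\Gamma\big((1-s)/2\big)\over\Gamma\big((1+s)/2\big)}\;r^s
\qquad(r\to0).
\label{mtw}
\end{equation}
For $s=1/3$ this reads $e^\Omega\simeq4\gamma^2r^{-2/3}$. The difference between that solution and ours is bounded and vanishes at infinity. Because $\sinh$ is increasing, the absolute value of the difference is subharmonic on the punctured plane. By the maximum principle it is zero.

Comparing prefactors gives $\kappa^2A^3=6\gamma^6$, and by Eq.~(\ref{AB})
\begin{equation}
\lim_{t\to\infty}{t\,M(t)^2\over S(t)}={B^2\over A}
=6\left[{\Gamma(2/3)\over\Gamma(1/3)}\right]^6=0.10007\ldots
\label{amplitude}
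\end{equation}
This proves statement (ii). Since $\kappa\ge\kappa_0$, we also have $A^3\le6\gamma^6/\kappa_0^2$. If Eq.~(\ref{criterion}) never holds, then $t^{1/3}\rho\to0$. Together with Eqs.~(\ref{persist}) and (\ref{Mlow}), this proves statement (i).

The same function determines the lengths of the cells in which the movers zig-zag. Measuring these lengths in units of $1/M$, we obtain from Eq.~(\ref{odd}) the parameter-free limit law
\begin{equation}
\lim_{t\to\infty}\langle e^{-\xi M\ell}\,|\,\nu\hbox{ odd}\rangle
=\sqrt{2\xi}\,\sinh\Omega(r),\qquad r^2=8\gamma^6(2\xi)^{3/2}.
\label{law}
\end{equation}

Finally, each mover changes one site per step, except that an annihilating pair may share its last site. The average number of mutations per site is therefore $\sum_{s<t}M(s)+O(1)\simeq3Bt^{1/3}$. Table I collects the results.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
 & all $p,q>0$ & zig-zag regime\\
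\hline
walls, $S$ & $O(t^{-1/3})$ & $\simeq At^{-1/3}$\\
movers, $M$ & $\ge\kappa_0S^2$, and $O(t^{-5/12}\sqrt{\ln t}\,)$ & $\simeq Bt^{-2/3}$, $B^2=6\gamma^6A$\\
persistent sites, $P_0$ & between $S$ and $S/p$ & of order $t^{-1/3}$\\
mutations per site & $O(t^{7/12}\sqrt{\ln t}\,)$ & $\simeq3Bt^{1/3}$\\
\hline
\end{tabular}
\caption{Results for four species with parallel dynamics.}
\end{table}

\section{DISCUSSION}

In Ref.~\cite{fkb} the exponents follow from two relations. The first, $2\beta-\alpha=1$, is an estimate of the time a mover needs to clear a group of walls, and Eq.~(\ref{amplitude}) is its exact form. (The density called $M$ there is half of ours.) The second, $\alpha+\beta=1$, rests on an assumed shape of the mutation distribution. Here it is replaced by $\beta=2\alpha$, which expresses the asymptotic conservation of $G_+G_-$. The initial state enters the scaling limit only through the number $\kappa$.

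The solution also changes the interpretation of the length $t^{1/3}$. It is the average domain size, but not the typical one. By Eq.~(\ref{glimit}), a cell and its void exceed length $n$ with probability $O(n^{-1/2})$, uniformly in time. The same bound follows for the distance between neighboring walls. Most domains therefore stay microscopic forever, and the average is set by rare large ones.

Our main shortfall concerns $p=q=1/4$. Condition (\ref{criterion}) is a finite calculation at any given time, and it must eventually hold if the predicted exponents are correct. However, our constant $K$ is large, and we have neither evaluated it nor checked the condition at this point. Some quantitative input is probably unavoidable. At $p=0$ the model is two-velocity ballistic annihilation, with $\rho$ of order $t^{-1/2}$ \cite{ef}. We conjecture that this behavior survives for small $p/q$, as it does in three-velocity annihilation \cite{droz,hst}. Our method also does not cover sequential dynamics, in which walls are created as well as destroyed.

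\section{SUMMARY}

We have decomposed the four-species automaton into independent cells and voids. For all uncorrelated, reflection-symmetric initial interfaces, including uniformly random species, this yields the bound $\rho=O(t^{-1/3})$ and shows that the persistent sites and the walls have comparable densities. The interface density either decays at least as fast as $t^{-1/2}\ln t$ or is asymptotically proportional to $t^{-1/3}$, and exceeding a threshold at a single time guarantees the latter. In that regime the exponents predicted in Ref.~\cite{fkb} are exact. The scaling limit is given by a Painlev\'e III transcendent, which fixes the universal amplitude ratio (\ref{amplitude}) and the length distribution (\ref{law}).

\end{document}
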